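\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,tabularx}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\gh}{\mathcal{GH}}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\pr}{pr}

\begin{document}

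\title[Unavoidable symmetries]{Unavoidable symmetries in the Gromov--Hausdorff space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetries of compact metric spaces can be removed by a continuous perturbation. We first deform the whole Gromov--Hausdorff space instantly into the set of spaces whose isometry groups are abelian Lie groups or finite $p$-groups. We then show that none of these groups can be avoided: if a continuous self-map moves every space by at most $c$ times its diameter, where $c<1/4$, then each of them is a subquotient of the isometry group of some space in the image. Consequently, compact metric spaces cannot be approximated continuously by finite spaces, or by spaces of bounded dimension, with relative error $c<1/4$. This constant is optimal. We also decide which of the sets defined by the doubling property, uniform disconnectedness and uniform perfectness are homotopy dense.
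\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M$ be the space of isometry classes of non-empty compact metric spaces with the Gromov--Hausdorff distance $\gh$. For $X\in\M$, we write $\isom(X)$ for the compact group of isometries of $X$. The symbols $\D^N$ and $\tor^m$ stand for the closed unit ball of $\rr^N$ and the torus $\rr^m/\zz^m$.

Every $X\in\M$ is a limit of finite spaces, and also a limit of spaces without symmetry. In this paper, we ask whether such approximations can depend continuously on $X$. We show that they cannot, because certain groups of isometries survive every continuous perturbation, and we classify these groups. We then apply the classification to some standard dense subsets of $\M$.

We begin with the notions needed for the statements. A subset $S$ of a metrizable space $T$ is \emph{homotopy dense} if there is a homotopy $H\colon T\times[0,1]\to T$ such that $H(x,0)=x$, and $H(x,t)\in S$ whenever $t>0$. This is the form of density that allows one to approximate continuous families, rather than single points. A compact Hausdorff group $G$ is \emph{involved} in a compact group $K$ if it is the image of a closed subgroup of $K$ under a continuous homomorphism. We denote by $\M(G)$ the set of all $X\in\M$ such that $G$ is involved in $\isom(X)$.

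\begin{df}
A continuous map $f\colon\M\to\M$ is a \emph{rough approximation} if there are $c\in[0,1/4)$ and $C\ge0$ such that every $X\in\M$ satisfies
\[
\gh(X,f(X))\le c\cdot\diam X+C.
\]
\end{df}

Rouyer \cite{Rou} showed that a generic compact metric space is a Cantor space with trivial isometry group. Ishiki \cite{Ish22} studied the Baire category of further dense subsets of $\M$, and embedded Hilbert cubes in them by means of branching geodesics. Recently, Ishiki \cite{Ish26} proved that $\M$ is homeomorphic to $\ell^2$, and Fukano \cite{Fuk} embedded every compact metric space isometrically into $\M$. In particular, the topology of $\M$ does not distinguish a symmetric space from an asymmetric one. Our main theorem shows that it does distinguish between the sets $\M(G)$.

\begin{thm}\label{thm:main}
For a compact Hausdorff group $G$, the following are equivalent.
\begin{enumerate}
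\item $G$ is an abelian Lie group, or a finite $p$-group for some prime $p$.
\item The image of every rough approximation meets $\M(G)$.
\item The set $\M\setminus\M(G)$ is not homotopy dense in $\M$.
\end{enumerate}
\end{thm}

For example, the symmetric group $S_3$, the group $SO(3)$ and the $p$-adic integers can be removed by an arbitrarily small deformation. The circle, $\zz/6\zz$ and the quaternion group cannot be removed even by a large one. The two halves of Theorem \ref{thm:main} hold in the following stronger forms.

\begin{thm}\label{thm:deform}
There is a continuous map $H\colon\M\times[0,1]\to\M$ with $\gh(H(X,t),X)\le t$ such that, for all $X\in\M$ and $t>0$, the group $\isom(H(X,t))$ is an abelian Lie group or a finite group of prime power order.
\end{thm}

\begin{thm}\label{thm:obst}
Let $G$ be a non-trivial torus or finite $p$-group, and let $c\in(0,1/4)$. Then there are $N\in\nn$ and a continuous map $\Gamma\colon\D^N\to\M$, whose values have diameter $1$, with the following property. If $F\colon\D^N\to\M$ is continuous and $\gh(F(b),\Gamma(b))\le c$ for all $b$, then some value $Y$ of $F$ admits a continuous surjective homomorphism $\isom(Y)\to G$.

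If $G=\tor^m$, then we can take $N=3m$, and we can require that $Y$ be uniformly perfect and contain a topological copy of $[0,1]^m$.
\end{thm}

The closest earlier results concern hyperspaces of a fixed space. Curtis and Nguyen To Nhu \cite{CN} showed that the finite subsets are homotopy dense in the hyperspace of a Peano continuum. Toru\'nczyk and West \cite{TW} found that this picture changes after dividing by a group: the proper closed subsets of the circle, up to rotation, form a $K(\qq,2)$. Belegradek \cite{Bel1,Bel2} proved that the asymmetric objects are not homotopy dense among convex compacta in $\rr^n$ up to congruence, or among non-negatively curved $2$-spheres. In these results, the perturbed objects remain in an orbit space of one compact Lie group. In Theorem \ref{thm:obst}, they are arbitrary compact metric spaces, and the perturbation need not be small.

The case of tori settles the problem of continuous discretization. The symbol $\dim$ stands for the covering dimension.

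\begin{thm}\label{thm:finite}
Every rough approximation $f$ satisfies
\[
\sup_{X\in\M}\dim f(X)=\infty.
\]
On the other hand, there is a continuous map $f$ from $\M$ to the set of finite metric spaces such that $\gh(X,f(X))\le\frac14\diam X$ for all $X$.
\end{thm}

The map in the second statement remembers only the diameter of $X$ and a bound for one covering number. Thus no continuous discretization has a better worst-case relative error than one that discards the geometry.

Following \cite{Ish22}, for $(u,v,w)\in\{0,1,2\}^3$ we define $\mathscr X(u,v,w)\subset\M$ by conditions on the doubling property, uniform disconnectedness and uniform perfectness, in this order. The entry $1$ requires the property, the entry $0$ requires its failure, and the entry $2$ requires nothing. All these sets are dense, and each of the three properties defines a meager set \cite[Theorems 1.1 and 1.2]{Ish22}.

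\begin{thm}\label{thm:dist}
The set $\mathscr X(u,v,w)$ is homotopy dense in $\M$ if and only if $v\ne1$ and $w\ne0$. Neither the set of finite spaces nor the set of Cantor spaces is homotopy dense.
\end{thm}

In particular, the meager set $\mathscr X(1,0,1)$ is homotopy dense, whereas the comeager set $\mathscr X(0,0,0)$ is not. Since dense convex subsets of $\ell^2$ are homotopy dense, we also obtain:

\begin{cor}
No homeomorphism $\M\to\ell^2$ carries the set of finite spaces, or the set of Cantor spaces, onto a convex set.
\end{cor}

The paper is arranged as follows. Section \ref{sec:pre} states the known results that we use. From \cite{Ish26} we need only the selection of measures (Theorem \ref{thm:measure}). Section \ref{sec:orbit} contains two results on orbit spaces, which explain the role of tori and $p$-groups. In Section \ref{sec:const}, we construct three families of metric spaces. Theorems \ref{thm:main}--\ref{thm:obst} are proved in Section \ref{sec:sym}, and Theorems \ref{thm:finite} and \ref{thm:dist} in Section \ref{sec:dist}. Section \ref{sec:table} lists the symbols.

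\section{Preliminaries}\label{sec:pre}

\subsection{Generalities}
Subgroups are always closed. We denote by $\F$ the class consisting of all compact abelian Lie groups and all finite groups of prime power order. It is closed under subgroups and quotients. When $G$ is a torus or a finite group, we use the following bi-invariant metric $d_G$. On $\tor^m$ it is induced by the maximum norm of $\rr^m$. On a finite group, distinct elements have distance $1$.

We often use the following consequence of partitions of unity. Suppose that every point of a metrizable space $P$ has a neighborhood on which some condition holds for all $s>0$ below a common bound. Then there is a continuous $\tau\colon P\to(0,1]$ such that the condition holds at $p$ whenever $0<s\le\tau(p)$. The same applies to conditions that hold for large $s$.

For the next theorem, see \cite{Tor} and \cite[Sections 1.2 and 1.4]{BRZ}.

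\begin{thm}\label{thm:dense}
Let $S$ be a subset of a separable metric ANR $T$.
\begin{enumerate}
\item The set $S$ is homotopy dense if and only if $U\cap S\to U$ is a weak homotopy equivalence for every open $U\subset T$.
\item If $S$ is open, and every continuous map from the Hilbert cube to $T$ is a uniform limit of continuous maps into $S$, then $S$ is homotopy dense.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:select}
Let $P$ be a compact metrizable space, and let $C$ be a Euclidean space, a torus or a finite group. Let $0\le r<r'$, where $r'<1/8$ in the last two cases. Let $R\subset P\times C$ be a compact set whose fibers $R_p$ are non-empty and have diameter at most $r$. Then there is a continuous $s\colon P\to C$ such that $s(p)$ is within $r'$ of every point of $R_p$.
\end{lem}
\begin{proof}
Choose $c_p\in R_p$. By compactness, for all $q$ in a neighborhood of $p$, the point $c_p$ is within $r'$ of every point of $R_q$. Average the points $c_p$ with a partition of unity subordinate to these neighborhoods. In a torus, the points to be averaged lie in a ball of radius $r'$, and we use the affine structure of that ball. In a finite group, they coincide.
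\end{proof}

\subsection{The Gromov--Hausdorff distance}
For $k\ge0$, let $\M_k$ be the set of isometry classes $[Y;y_1,\dots,y_k]$ of compact metric spaces with $k$ marked points. Its metric $\gh_k$ is half the infimum of the distortions
\[
\dis R=\sup_{(x,x'),(y,y')\in R}|d(x,y)-d(x',y')|
\]
over the correspondences $R$ that match the marked points. Thus $\gh_0=\gh$. A sequence converges in $\M_k$ if and only if its terms and its limit can be embedded isometrically in one compact metric space so that the spaces converge in the Hausdorff distance and the marked points converge (see \cite[Chapter 7]{BBI}). In particular, the forgetful map $\M_k\to\M$ is proper.

The following is the main result of Part I of \cite{Ish26}.

\begin{thm}\label{thm:measure}
One can assign to every non-empty compact metric space $Y$ a Borel probability measure $\mu_Y$ of full support so that the following hold.
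\begin{enumerate}
\item Every isometry from $Y$ onto $Y'$ carries $\mu_Y$ to $\mu_{Y'}$.
\item If $Y_j\to Y$ in the Hausdorff distance of a compact metric space, then $\mu_{Y_j}\to\mu_Y$ weakly.
\end{enumerate}
\end{thm}

For a metrizable space $P$ and a continuous map $F\colon P\to\M$, put
\[
P^{[k]}=\{\,(p,[Y;y_1,\dots,y_k])\in P\times\M_k\mid Y=F(p)\,\}.
\]
This space is compact if $P$ is. We write a function on $P^{[k]}$ as $\varphi(y_1,\dots,y_k)$. By definition, it is invariant under the diagonal action of $\isom(Y)$.

\begin{lem}\label{lem:int}
If $\varphi\colon P^{[k+1]}\to\rr$ is continuous, then the functions $\int\varphi(y_1,\dots,y_k,y)\,d\mu_Y(y)$ and $\max_{y}\varphi(y_1,\dots,y_k,y)$ are continuous on $P^{[k]}$.
\end{lem}
\begin{proof}
Realize a convergent sequence in one compact space, with $Y_j\to Y$. As a function of the last variable, $\varphi$ is continuous on the compact set $(\{0\}\times Y)\cup\bigcup_j(\{1/j\}\times Y_j)$. Both assertions follow, the first one by Theorem \ref{thm:measure}.
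\end{proof}

\subsection{Transformation groups}
Let $G$ be a compact Lie group. We use the following facts on $G$-CW complexes, in the category of compactly generated spaces (see \cite[Chapters I and V]{May}). Products of such complexes, and their restrictions to subgroups, are equivariantly homotopy equivalent to equivariant CW complexes. A $G$-map between $G$-CW complexes that is a weak equivalence on the fixed set of each subgroup is a $G$-homotopy equivalence. There is a $G$-CW complex $E_G$, unique up to $G$-homotopy equivalence, whose $H$-fixed set is contractible if $H\in\F$ and empty otherwise.

We also use three facts from \cite[Chapters II and III]{Bre}. Paths in an orbit space can be lifted. In a metrizable $G$-space, the stabilizers of the points near $x$ are conjugate to subgroups of the stabilizer of $x$. The quotient of a finite-dimensional $\ff_p$-acyclic CW complex by a cellular action of a finite $p$-group is $\ff_p$-acyclic (Smith theory).

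The next theorem is due to Oliver; see \cite{Oli} and \cite{LMM}.

\begin{thm}\label{thm:transfer}
Let $H$ be a subgroup of $G$, and let $X$ be a $G$-CW complex. For all coefficients, there is a homomorphism $H^*(X/H)\to H^*(X/G)$ whose composition with the natural map $H^*(X/G)\to H^*(X/H)$ is multiplication by the Euler characteristic $\chi(G/H)$ on $H^*(X/G)$.
\end{thm}

The first part of the following is contained in \cite{Ant}. For the second, see \cite{Mur} or \cite{AE}.

\begin{thm}\label{thm:anr}
\leavevmode
\begin{enumerate}
\item If $G$ acts continuously on a Banach space by linear isometries, then the hyperspace of its non-empty compact subsets is a $G$-ANR, and the orbit space of this hyperspace is an ANR.
\item Every $G$-ANR is $G$-homotopy equivalent to a $G$-CW complex.
\end{enumerate}
\end{thm}

Invariant open subsets of a $G$-ANR are $G$-ANRs, and the fixed sets of subgroups in a $G$-ANR are ANRs.

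\section{Orbit spaces}\label{sec:orbit}

\subsection{Removing large stabilizers}
The next proof combines the method of Oliver's solution of the Conner conjecture \cite{Oli} with the familiar approximation of a torus by its $p$-power torsion (compare \cite{JMO}).

\begin{prop}\label{prop:contract}
For every compact Lie group $G$, the space $E_G/G$ is contractible.
\end{prop}
\begin{proof}
Put $E=E_G$. If a subgroup $K$ belongs to $\F$, then $E$ is $K$-contractible, and hence $E/K$ is contractible.

A loop in $E/G$ lifts to a path from some $x$ to some $gx$. The closure of the group generated by $g$ is abelian, so there is a path $\alpha$ from $x$ to a point fixed by $g$. Since $E$ is contractible, the lift is homotopic, relative to its ends, to $\alpha$ followed by the reverse of $g\alpha$. The latter path projects to a null-homotopic loop. Thus $E/G$ is simply connected, and it suffices to prove that it is acyclic over $\qq$ and over each $\ff_p$.

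Let $T$ be a maximal torus, and recall that $\chi(G/N_G(T))=1$. Then $\chi(G/T)\ne0$, so $E/G$ is $\qq$-acyclic by Theorem \ref{thm:transfer}. Next fix $p$. Let $\pi$ be a Sylow $p$-subgroup of $N_G(T)/T$, and let $N$ be its preimage in $N_G(T)$. Since $\chi(G/N)$ is prime to $p$, it suffices to show that $E/N$ is $\ff_p$-acyclic.

Write $T$ additively, and let $T_k$ be the kernel of multiplication by $p^k$. The class of the extension $N$ in $H^2(\pi;T)$ is killed by $|\pi|=p^a$, so it comes from $H^2(\pi;T_a)$. Hence $N$ has a subgroup $P_a$ with $P_a\cap T=T_a$ and $P_aT=N$. The groups $P_k=P_aT_k$, $k\ge a$, form an increasing sequence of finite $p$-groups with $P_k/T_k=\pi$. We claim that
\begin{equation}\label{eq:colim}
\varinjlim_k H_*(X/P_k;\ff_p)\longrightarrow H_*(X/N;\ff_p)
\end{equation}
is an isomorphism for every $N$-CW complex $X$. Since each $E/P_k$ is contractible, the claim implies the proposition.

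Both sides of \eqref{eq:colim} are additive equivariant homology theories, so we may assume $X=N/H$. The group $\pi$ acts smoothly on the manifolds $X/T_k$, compatibly with the projections $X/T_k\to X/T_{k+1}$, and it permutes their components transitively. A component of $X$ is a $T$-orbit $T/A$. Multiplication by $p^k$ identifies its image $T/(A+T_k)$ in $X/T_k$ with $T/p^kA$. The decreasing sequence of subgroups $p^kA$ is eventually equal to some $A'$. From then on, the projection is multiplication by $p$ on the torus $T/A'$, which is zero on reduced $\ff_p$-homology.

Thus the mapping telescope of the sequence $X/T_k$ has $\ff_p$-acyclic components. It has the $\pi$-homotopy type of a finite-dimensional $\pi$-CW complex. By Smith theory, applied to the stabilizer of a component, its quotient by $\pi$ is $\ff_p$-acyclic. This quotient is the telescope of the sequence $X/P_k$. Since $X/N$ is a point, the claim follows.
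\end{proof}

\begin{cor}\label{cor:whitehead}
If a $G$-map $f\colon X\to Y$ of $G$-CW complexes is a weak equivalence on the fixed sets of all subgroups in $\F$, then $X/G\to Y/G$ is a homotopy equivalence.
\end{cor}
\begin{proof}
For each subgroup $K$, the space $(G/K\times E_G)/G=E_G/K\simeq E_K/K$ is contractible. By induction over the skeleta of $X$, the projection $(X\times E_G)/G\to X/G$ is a homotopy equivalence. The same holds for $Y$. Finally, $f\times\mathrm{id}\colon X\times E_G\to Y\times E_G$ is a weak equivalence on all fixed sets, and hence a $G$-homotopy equivalence.
\end{proof}

Let $c_0(\rr^n)$ be the Banach space of sequences $z=(z_1,z_2,\dots)$ in $\rr^n$ tending to $0$, with the norm $\|z\|=\max_j|z_j|$ and the termwise action of $O(n)$. Let $B_n$ be its hyperspace of non-empty compact sets. Let $B_n'$ be the open subset consisting of the sets whose stabilizers belong to $\F$. Put $\B_n=B_n/O(n)$ and $\B_n'=B_n'/O(n)$.

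\begin{prop}\label{prop:push}
The set $\B_n'$ is homotopy dense in $\B_n$.
\end{prop}
\begin{proof}
Let $H\in\F$ be a subgroup of $O(n)$, and let $e_1,\dots,e_n$ be the standard basis. For $Z$ in the fixed set $B_n^H$ and $k\in\nn$, put
\[
J_k(Z)=\{\,(z_1,\dots,z_k,he_1/k,\dots,he_n/k,0,0,\dots)\mid z\in Z,\ h\in H\,\}.
\]
The stabilizer of $J_k(Z)$ is exactly $H$. The maps $J_k$ are continuous, and they converge to the identity uniformly on compact subsets of $B_n^H$. By Theorem \ref{thm:dense}, the inclusion $(U\cap B_n')^H\to U^H$ is a weak equivalence for every invariant open $U\subset B_n$. By Theorem \ref{thm:anr} and Corollary \ref{cor:whitehead}, so is $(U\cap B_n')/O(n)\to U/O(n)$. Now apply Theorem \ref{thm:dense}(1) to the ANR $\B_n$.
\end{proof}

\subsection{A fixed point theorem}\label{sub:fixed}
In this subsection, $G$ is a non-trivial torus or finite $p$-group. We define a unitary representation $V$ of $G$, an integer $N$ and a set of \emph{admissible} characters.
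\begin{itemize}
\item If $G=\tor^m$, let $V=(\cc^2)^m$, where the $i$-th circle acts on the $i$-th factor by scalars. Put $N=3m$. All non-trivial characters are admissible.
\item If $G$ is a $p$-group, let $A=(\zz/p\zz)^m$ be its quotient by the Frattini subgroup. Let $V=\cc^m$, where the $i$-th factor of $A$ acts on the $i$-th coordinate by the $p$-th roots of unity. Put $N=2m$. The admissible characters are the non-trivial characters of $A$.
\end{itemize}
In both cases, every proper subgroup lies in the kernel of an admissible character. Applying on each factor the Hopf map or the $p$-th power, rescaled to preserve norms, we get a positively homogeneous map $\kappa\colon V\to\rr^N$. It satisfies $|\kappa(v)|=|v|$ and induces a homeomorphism $V/G\to\rr^N$.

We write $S(V)$ for the unit sphere of $V$, and $S^V$ for the one-point compactification. For tori, the following argument is a form of the deletion--contraction argument of Hughes and Swartz \cite{HS}. For $p$-groups, it rests on the usual Euler class proof of the Borsuk--Ulam theorem.

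\begin{lem}\label{lem:essential}
If $U$ is a finite direct sum of admissible characters, then the inclusion $S(V)/G\to S(V\oplus U)/G$ is not null-homotopic.
\end{lem}
\begin{proof}
The suspension of this inclusion is $S^V/G\to S^{V\oplus U}/G$. We show that it is non-zero in cohomology or homology of degree $N$.

\emph{Tori.} We use rational cohomology with compact supports. Let a compact abelian Lie group $K$ act unitarily on a finite-dimensional space $W$, with image of dimension $r$. We claim that $H^j_c(W/K)=0$ unless $j\equiv r\pmod2$, and argue by induction on $\dim W$. The case $W=0$ is clear. By the transfer for finite groups, we may replace $K$ by its identity component. Passing to the image, we may assume that $K$ is an $r$-torus acting faithfully.

Write $W=W_0\oplus L$, where $L$ is a line. If $K$ acts trivially on $L$, then $W/K=W_0/K\times\cc$. If the kernel of the action on $W_0$ is infinite, then $W/K=W_0/K\times[0,\infty)$. The claim holds in both cases. In the remaining case, let $K'$ be the kernel of the action on $L$. The images of $K$ and $K'$ acting on $W_0$ have dimensions $r$ and $r-1$. The complement of $W_0/K$ in $W/K$ is $W_0/K'\times(0,\infty)$, so there is an exact sequence
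\[
H_c^{j-1}(W_0/K')\to H_c^j(W/K)\to H_c^j(W_0/K)\to H_c^j(W_0/K').
\]
This proves the claim, and shows that the middle map is surjective if $j\equiv r\pmod2$. Now add the summands of $U$ to the faithful representation $V$ one at a time. Since $N\equiv m\pmod 2$, we find that $H^N_c((V\oplus U)/G)$ maps onto $H^N_c(V/G)=\qq$.

\emph{$p$-groups.} We use coefficients in $\ff_p$. Triangulate $S^{V\oplus U}$ equivariantly, with $S^V$ as a subcomplex, and subdivide so that the chains of the orbit space are the $A$-coinvariants of the chains. The group $A$ preserves the orientation of $S^V$ and permutes its $N$-simplices freely. Hence the norm map $\sum_{a\in A}a$, from coinvariants to invariants, takes the fundamental cycle of $S^V/A$ to the fundamental cycle $z$ of $S^V$.

Suppose that the former cycle bounds in $S^{V\oplus U}/A$. Then $z$ bounds an invariant chain in $S^{V\oplus U}$. Consider the complex $\ff_pz$, concentrated in degree $N$. Its inclusion into $\widetilde C_*(S^V)$ is a quasi-isomorphism, while its inclusion into $\widetilde C_*(S^{V\oplus U})$ is equivariantly null-homotopic. Therefore $S^V\to S^{V\oplus U}$ induces zero in reduced Borel cohomology for the group $A$. Under the Thom isomorphisms, this map is multiplication by the Euler class of $U$. This class is a product of non-zero linear forms in the polynomial subring of $H^*(BA;\ff_p)$ generated by first Chern classes. Hence it is non-zero, a contradiction.
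\end{proof}

\begin{prop}\label{prop:fixed}
Let $Z$ be a compact metrizable $G$-space, and let $\pi\colon Z\to\D^N$ induce a homeomorphism $Z/G\to\D^N$. Suppose that there is a $G$-map $\xi\colon Z\to V$ with $|\kappa(\xi(z))-\pi(z)|<1$ for all $z$. Then $G$ fixes a point of $Z$.
\end{prop}
\begin{proof}
Suppose not. For each $z$, take an admissible character $\chi$ that is trivial on the stabilizer of $z$. By the Tietze theorem and averaging, $gz\mapsto\chi(g)$ extends to a $\chi$-equivariant function on $Z$. Finitely many such functions give a $G$-map $\zeta\colon Z\to U\setminus\{0\}$, with $U$ as in Lemma \ref{lem:essential}. The $G$-map $(\xi,(1-|\pi|)\zeta)\colon Z\to V\oplus U$ has no zeros. After normalization, it induces a map $\D^N\to S(V\oplus U)/G$. On $\partial\D^N$, this map takes values in $S(V)/G=\partial\D^N$, and there it is homotopic to the identity by the hypothesis on $\xi$. This contradicts Lemma \ref{lem:essential}.
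\end{proof}

\section{Constructions of metric spaces}\label{sec:const}

\subsection{Finite-dimensional models}
Two families of vectors in $\rr^n$ with the same inner products differ by an element of $O(n)$. Hence $\rr^n\subset\rr^{n+1}$ induces a continuous injection $\B_n\to\B_{n+1}$. Put $\B=\bigcup_n\B_n$. We call a map into $\B$ \emph{tame} if, locally on its domain, it is a continuous map into some $\B_n$.

For $Z\in B_n$, we define a pseudometric on $Z$ by
\[
q_Z(z,z')=\max_{y\in Z}|\langle z_1-z_1',y_2\rangle|.
\]
Let $\Psi(Z)$ be the associated metric space. It is isometric to a subset of a finite-dimensional normed space. This gives a map $\Psi\colon\B\to\M$ that is continuous on each $\B_n$.

The next construction follows the local spectral models of \cite[Part II]{Ish26}. We use a continuous cutoff to make it global.

\begin{prop}\label{prop:model}
There is a tame map $\Phi\colon\M\times(0,1]\to\B$ such that $\gh(X,\Psi(\Phi(X,t)))\le t$.
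\end{prop}
\begin{proof}
Given $(X,t)$ and $x\in X$, define two vectors in the real Hilbert space $L^2(\mu_X)$. Put $u(x)=d(x,\cdot)$, and let $w(x)$ be $\max\{0,t/2-d(x,\cdot)\}$ divided by its integral. Then
\[
|\langle u(x),w(y)\rangle-d(x,y)|\le t/2.
\]
The positive operator $T=\int\langle\,\cdot\,,u(x)\rangle u(x)\,d\mu_X(x)$ has trace at most $(\diam X)^2$. Since $\mu_X$ has full support, every $u(x)$ is orthogonal to $\ker T$. Fix a continuous non-decreasing $\lambda\colon[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $s>0$, the operator $A_s=\lambda(sT)$ has rank at most $s(\diam X)^2$.

For $a,b\in\{u,w\}$ and a continuous function $\psi$, the number
\begin{equation}\label{eq:gram}
\langle\psi(sT)a(x),b(y)\rangle
\end{equation}
depends continuously on $(s,t,[X;x,y])$. Indeed, for polynomials it is a sum of iterated integrals, and Lemma \ref{lem:int} applies. The general case follows from the Weierstrass theorem, since all the norms involved are locally bounded. Therefore
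\[
\max_x\|(1-A_s^2)u(x)\|\cdot\max_y\|w(y)\|
\]
is continuous in $(X,t,s)$. It decreases to $0$ as $s\to\infty$, by Dini's theorem. Choose a continuous function $s=s(X,t)$ for which it is less than $t/2$. Embed the range of $A_s$ linearly and isometrically in some $\rr^n$, and put
\[
\zeta(x)=(A_su(x),A_sw(x),0,0,\dots),\qquad \Phi(X,t)=[\zeta(X)]\in\B_n.
\]
Then $|\langle\zeta(x)_1,\zeta(y)_2\rangle-d(x,y)|\le t$. Since $\max_y|d(x,y)-d(x',y)|=d(x,x')$, the number $q_{\zeta(X)}(\zeta(x),\zeta(x'))$ differs from $d(x,x')$ by at most $2t$. This is the required estimate.

Locally, we can use a fixed $n$. Let $(X_j,t_j)\to(X,t)$, and realize $X_j\to X$ in one compact space. Every subsequence of the graphs of the maps $\zeta_j\colon X_j\to\rr^n\times\rr^n$ has a further subsequence converging in the Hausdorff distance. The limit projects onto $X$. By the continuity of \eqref{eq:gram}, any two of its points $(x,z)$ and $(x',z')$ satisfy $\langle z_i,z'_k\rangle=\langle\zeta(x)_i,\zeta(x')_k\rangle$ for $i,k\in\{1,2\}$. Thus the limit is the graph of $g\zeta$ for some $g\in O(n)$. Hence $\Phi(X_j,t_j)\to\Phi(X,t)$ in $\B_n$.
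\end{proof}

\subsection{Spaces with controlled isometry groups}
The space $\Psi(Z)$ may have isometries that do not come from $O(n)$. We remove them by a small thickening.

\begin{prop}\label{prop:thick}
There is a map $\Omega\colon\B\times(0,1]\to\M$, continuous on each $\B_n\times(0,1]$, with the following properties. For every $Z\in B_n$ and $t\in(0,1]$, we have $\gh(\Omega(Z,t),\Psi(Z))\le6t$, and $\isom(\Omega(Z,t))$ is a quotient of the stabilizer of $Z$ in $O(n)$.
\end{prop}
\begin{proof}
Consider the compact space $W=Z\times(\nn\cup\{\infty\})$. We put $z_\infty=0$ and $2^{-\infty}=0$. For $a=(z,j)$ and $a'=(z',j')$, the formulas
\[
r_1=\|z-z'\|,\qquad r_2=|2^{-j}-2^{-j'}|,\qquad r_3=|z_j-z'_{j'}|
\]
define continuous pseudometrics on $W$. Put $\rho_i=r_i/(1+r_i)$, and note that $\rho_1+\rho_2$ is a metric. For $s\in[0,1]$, put $\rho^s=s\rho_1+s^2\rho_2+s^3\rho_3$. Let $\Omega(Z,t)$ be $W\times[0,1]$, where the distance between $(a,s)$ and $(a',s')$ is
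\[
q_Z(z,z')+t\Bigl(\sqrt{(\rho_1+\rho_2)(a,a')}+\rho^{\min\{s,s'\}}(a,a')+6|s-s'|\Bigr).
\]

We check the triangle inequality for the sum of the last two terms. Consider three points of heights $s,s',s''$, where the intermediate point has height $s'$, and put $m=\min\{s,s''\}$. If $s'\ge m$, the inequality follows since $\rho^s$ is non-decreasing in $s$. If $s'<m$, it follows from
\[
\rho^m\le\rho^{s'}+6(m-s'),\qquad |s-s'|+|s'-s''|=|s-s''|+2(m-s').
\]
Thus we have a continuous metric on a compact space. The factor of $t$ is less than $12$, which gives the estimate. Continuity in $(Z,t)$ is seen by matching nearby points $z$ while keeping $j$ and $s$ fixed.

The square root of a metric admits no non-constant rectifiable curve. Hence an isometry of $\Omega(Z,t)$ permutes the segments $\{a\}\times[0,1]$. The distance between two distinct segments is attained only at height $0$ on both. So the isometry has the form $(a,s)\mapsto(\tau(a),s)$. Putting $s=s'$ and comparing coefficients of polynomials in $s$, we see that $\tau$ preserves $r_1$, $r_2$ and $r_3$.

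The space $\{0\}\cup\{2^{-j}\mid j\in\nn\}$ has no non-trivial isometry. Therefore $\tau(z,j)=(\sigma(z),j)$ for a bijection $\sigma$ of $Z$. Since $r_3$ is preserved and $z_\infty=0$, the families of vectors $(z_j)$ and $(\sigma(z)_j)$, indexed by $W$, have the same inner products. Thus $\sigma$ is the restriction of an element of $O(n)$ that stabilizes $Z$. Conversely, the stabilizer of $Z$ acts continuously and isometrically on $\Omega(Z,t)$ in this way.
\end{proof}

\subsection{Flat bundles over graphs}
We next build a family in which every correspondence of distortion somewhat less than the diameter is close to an element of $G$. The stars attached below serve as labels, in the spirit of the identifiers used in \cite{Ish22}.

\begin{prop}\label{prop:rigid}
Let $G$ and $V$ be as in Subsection \ref{sub:fixed}, and let $\eta,\epsilon\in(0,1)$. Then there are
\begin{itemize}
\item a compact metric space $X$ with an isometric action of $G$;
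\item closed subsets $X_v$ of diameter $1$, for $v\in V$ with $|v|\le1$, which depend continuously on $v$ and satisfy $gX_v=X_{gv}$;
\item closed invariant subsets $X^0\subset X^1$, both equal to $X$ if $G$ is a torus, such that $X^0$ meets every $X_v$;
\item a continuous map $\theta\colon X^1\to G$ with $\theta(gx)=g\theta(x)$,
\end{itemize}
with the following property. For every correspondence $S$ between $X_v$ and $X_{v'}$ with $\dis S<1-\eta$, there is $g_0\in G$ such that
\begin{enumerate}
\item $|v'-g_0v|\le\epsilon$;
\item if $(x,x')\in S$ and $x\in X^0$, then $x'\in X^1$;
\item if $(x,x')\in S$ and $x,x'\in X^1$, then $d_G(\theta(x'),g_0\theta(x))\le\epsilon$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\eta=1/K$ for an integer $K\ge2$. Put $R=5K^2$. Let $\delta\in(0,1/4)$ be small, depending only on $K$, $\epsilon$, $G$ and $V$.

\emph{Construction.} Choose $a_1,\dots,a_k\in G$ so that every element of $G$ is within $\delta$ of one of them. Let $\Theta_0$ be a bouquet of $k$ circles of length $\ell$ with vertex $o$, where $\ell\ge R/\delta$ is a multiple of $4K$. Starting at $o$, cut the circles into arcs of length $4K$, and let $t_1,\dots,t_M$ be the distinct endpoints. We take $\ell$ so large that $M\ge2\dim_{\rr}V$. Choose real linear functionals $h_1,\dots,h_M$ of norm $1$ on $V$ that include all the coordinates in an orthonormal basis and their negatives. Put $L=\ell/\delta$.

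Let $A$ be a large integer, to be fixed below. At each $t_j$, attach $A^{3M+1}$ numbered segments of length $1$, called \emph{legs}. Let $\Theta$ be the resulting metric graph, and let $\widetilde\Theta$ be its universal cover. Fix lifts $\tilde o$ and $\tilde t_j$. Let $a\colon\pi_1(\Theta,o)\to G$ be the homomorphism sending the $i$-th circle to $a_i$. We define
\[
X=(G\times\widetilde\Theta)/\pi_1(\Theta,o),\qquad \gamma\cdot(g,t)=(g\,a(\gamma)^{-1},\gamma t),
\]
with the quotient of the metric $\min\{1,\max\{Ld_G,d_{\widetilde\Theta}\}\}$. The group $G$ acts by left multiplication on the first factor. Let $\pr\colon X\to\Theta$ be the projection. If $d(x,y)<1$ and $(g,t)$ is a lift of $x$, then $y$ has a lift $(g_1,t_*)$ with
\begin{equation}\label{eq:lift}
d_G(g,g_1)<1/L,\qquad d_{\widetilde\Theta}(t,t_*)<1.
\end{equation}

The set $X_v$ is the union of $\pr^{-1}(\Theta_0)$ and one \emph{star} for each $g\in G$ and $j\le M$. The \emph{exponent} of this star is
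\[
e=3j+h_j(g^{-1}v)\in[3j-1,3j+1].
\]
The star consists of $[g,\tilde t_j]$ and, for each $r$, the points $[g,t]$ such that $t$ lies on the $r$-th leg at $\tilde t_j$ and $d(t,\tilde t_j)\le A^e-r+1$. The sets $X_v$ have the properties in the second item.

There is $C_0$, independent of $A$, such that $\pr^{-1}(\Theta_0)$ and the preimage of any single leg each contain at most $C_0$ points with mutual distances greater than $\eta$. We fix $A$ so that
\begin{equation}\label{eq:count}
C_0\bigl(1+M(A^{e-\delta}+1)\bigr)<A^e-1\qquad\text{for all }e\ge2.
\end{equation}

Now let $S$ be as in the statement. Let $(x,x'),(y,y')\in S$, and suppose that $x$ and $y$ are joined in $X_v$ by a path of length at most $s\in\nn$. Cutting the path into $Ks$ pieces, we obtain a chain of $Ks$ steps in $S$ from $(x,x')$ to $(y,y')$, in which each step has size less than $1$ in both coordinates. In particular,
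\begin{equation}\label{eq:chain}
d_\Theta(\pr x',\pr y')\le Ks.
\end{equation}
The same holds with the roles of $X_v$ and $X_{v'}$ exchanged.

\emph{Step 1. Each star of $X_v$ over $t_j$, of exponent $e$, has a point corresponding to a point of a star of $X_{v'}$ over $t_j$ of exponent greater than $e-\delta$.}

The given star has at least $A^e-1$ tips at mutual distance $1$. Points corresponding to them have mutual distances greater than $\eta$. By \eqref{eq:count}, one of these points lies outside $\pr^{-1}(\Theta_0)$, over a leg with number greater than $A^{e-\delta}+1$. It belongs to a star $\Sigma'$ of exponent greater than $e-\delta$. Hence $\Sigma'$ lies over some $t_{j'}$ with $j'\ge j$. In the same way, some point of $\Sigma'$ corresponds to a point of a star of $X_v$ over some $t_{j''}$ with $j''\ge j'$. Any two points of $\Sigma'$ are joined by a path of length at most $2$. So \eqref{eq:chain} gives $d_\Theta(t_j,t_{j''})\le2K+2<4K$. Thus $j''=j'=j$.

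\emph{Step 2. Every $(x,x')\in S$ satisfies $d_\Theta(\pr x,\pr x')\le R$.}

There is a star all of whose points are joined to $x$ in $X_v$ by paths of length at most $2K+1$. By Step 1 and \eqref{eq:chain}, the distance in question is at most $(2K+1)+2+K(2K+1)\le R$.

\emph{Step 3. Choice of $g_0$.}

Distinct lifts of a point of $\Theta$ are at least $\ell>4R$ apart. Thus, for $(x,x')\in S$ and a lift $(g,t)$ of $x$, there is a unique lift $(g',t')$ of $x'$ with $d(t,t')\le2R$. By Step 2, it satisfies $d(t,t')\le R$. Put
\[
\Delta(x,x')=g'g^{-1}.
\]
This does not depend on the lift of $x$. If two pairs in $S$ are at distance less than $1$ in both coordinates, then their values of $\Delta$ are within $2/L$ of each other, by \eqref{eq:lift} and $R+2\le2R$.

Every point of $X_v$ is joined to $[1,\tilde o]$ by a path of length at most $3\ell$. Indeed, a path of length at most $\ell$ leads to the fiber over $o$. A path in this fiber of length at most $\delta L=\ell$, constant if $G$ is finite, leads to some $[a_i,\tilde o]$. A lift of the $i$-th circle joins this point to $[1,\tilde o]$. Let $g_0$ be the value of $\Delta$ at a pair whose first entry is $[1,\tilde o]$. Using chains of $3K\ell$ steps, we obtain
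\begin{equation}\label{eq:delta}
d_G(\Delta(x,x'),g_0)\le6K\ell/L=6K\delta\qquad\text{for all }(x,x')\in S.
\end{equation}

\emph{Step 4. Conclusion.}

Apply Step 1 to the star indexed by $(1,j)$, and let $(g',j)$ be the index of the resulting star. Then $g'$ is a value of $\Delta$, and $h_j(g'^{-1}v')>h_j(v)-\delta$. By \eqref{eq:delta}, if $\delta$ is small enough, we have $h_j(v-g_0^{-1}v')\le\epsilon/\dim_{\rr}V$ for all $j$. This implies (1).

Suppose that $G$ is a torus. Then there is a $(1/\ell)$-Lipschitz map $\alpha\colon\widetilde\Theta\to G$ with $\alpha(\gamma t)=a(\gamma)\alpha(t)$. To define it, map the lift of the $i$-th circle starting at $\tilde o$ to a shortest path from $1$ to $a_i$, and let $\alpha$ be constant on legs. Put $X^0=X^1=X$ and $\theta([g,t])=g\alpha(t)$. The distance in (3) is then at most $6K\delta+R/\ell\le7K\delta$.

Suppose that $G$ is finite. Let $X^0=\pr^{-1}(o)$, and let $X^1$ consist of all $[g,t]$ with $d(t,\tilde o)\le R$. For such a lift, put $\theta([g,t])=g$. Step 2 gives (2), and in the situation of (3) we have $\theta(x')=\Delta(x,x')\theta(x)$. In both cases, (3) holds as soon as $7K\delta\le\epsilon$.
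\end{proof}

\section{Symmetries}\label{sec:sym}

In this section, we prove Theorems \ref{thm:deform} and \ref{thm:obst}, and deduce Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:deform}]
Put $P=\M\times(0,1]$, and let $\Phi_0$ be the map in Proposition \ref{prop:model}. Let $P_n$ be the largest open set on which $\Phi_0$ is a continuous map into $\B_n$. These sets form an increasing cover of $P$. Take a locally finite open cover $\{O_n\}_{n\in\nn}$ with $\overline{O_n}\subset P_n$. By Proposition \ref{prop:push}, there are homotopies $H_n\colon\B_n\times[0,1]\to\B_n$ that start at the identity and take values in $\B_n'$ at positive times.

We inductively define $\Phi_n\colon P\to\B$ so that, for every $m\ge n$, its restriction to $P_m$ is a continuous map into $\B_m$. Put
\[
\Phi_n(p)=
\begin{cases}
H_n(\Phi_{n-1}(p),\tau_n(p))&\text{if }p\in P_n,\\
\Phi_{n-1}(p)&\text{if }p\notin\overline{O_n}.
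\end{cases}
\]
Here $\tau_n\colon P_n\to[0,1]$ is continuous, positive exactly on $O_n$, and so small that
\[
\gh\bigl(\Psi(\Phi_n(X,t)),\Psi(\Phi_{n-1}(X,t))\bigr)\le2^{-n}t.
\]
The two formulas agree on the intersection of their open domains, so the inductive condition is preserved.

The sequence $\Phi_n$ is locally eventually constant, and hence its limit $\Phi_\infty$ is tame. If $n$ is the largest index with $p\in O_n$, then $\Phi_\infty(p)=\Phi_n(p)\in\B_n'$. By Proposition \ref{prop:thick}, the space $\Omega(\Phi_\infty(X,t),t)$ depends continuously on $(X,t)$, and its isometry group belongs to $\F$. Its distance from $X$ is at most $t+t+6t$. It remains to put $H(X,0)=X$, and $H(X,t)=\Omega(\Phi_\infty(X,t/8),t/8)$ for $t>0$.
\end{proof}

For Theorem \ref{thm:obst}, we transport the coordinate $\theta$ to the perturbed spaces, where it is defined only up to a translation and a small error. We remove the error by the classical device of averaging an approximate cocycle.

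\begin{proof}[Proof of Theorem \ref{thm:obst}]
Let $V$, $N$ and $\kappa$ be as in Subsection \ref{sub:fixed}. Note that $|gv-g'v|\le7d_G(g,g')$ when $|v|\le1$. Choose $\eta>0$ with $4c<1-\eta$. Choose $\epsilon\in(0,1/40)$ such that $|\kappa(v)-\kappa(v')|<1$ whenever $|v|\le1$ and $|v-v'|\le101\epsilon$. Apply Proposition \ref{prop:rigid}, and define the continuous map $\Gamma\colon\D^N\to\M$ by $\Gamma(\kappa(v))=X_v$.

Let $F$ be as in the statement. Put $P=\D^N$, and form the compact spaces $P^{[k]}$ associated with $F$. A \emph{chart} of a point $(b,[Y;y_1,\dots,y_k])$ of $P^{[k]}$ is a tuple $(v;x_1,\dots,x_k)$ such that $\kappa(v)=b$, $x_i\in X_v$, and
\[
\gh_k([Y;y_1,\dots,y_k],[X_v;x_1,\dots,x_k])\le c.
\]
The pairs consisting of a point and one of its charts form a compact set. Taking almost optimal correspondences between $Y$ and $X_v$ and passing to a limit, we see that every point has a chart. In the same way, every tuple $(v;x)$ with $x\in X_v$ is a chart of some point. Any two charts of the same point are matched by a correspondence of distortion less than $1-\eta$, to which Proposition \ref{prop:rigid} applies.

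Let $Q_1\subset P^{[1]}$ be the set of points having a chart $(v;x)$ with $x\in X^0$. It is compact and projects onto $P$. Let $Q_k\subset P^{[k]}$ be the compact set of points such that $(b,[Y;y_i])\in Q_1$ for all $i$. If $G$ is a torus, then $Q_k=P^{[k]}$. By Proposition \ref{prop:rigid}(2), every chart of a point of $Q_k$ has all its entries $x_i$ in $X^1$.

\emph{Step 1. A cocycle.} For a point of $Q_2$, the elements $\theta(x_1)^{-1}\theta(x_2)$ obtained from its charts form a set of diameter at most $2\epsilon$, by Proposition \ref{prop:rigid}(3). Lemma \ref{lem:select} gives a continuous $\beta_0\colon Q_2\to G$ that is within $3\epsilon$ of all these elements. Using a chart of a point of $Q_3$, we get
\[
d_G\bigl(\beta_0(y_1,y_2)\beta_0(y_2,y_3),\beta_0(y_1,y_3)\bigr)\le9\epsilon.
\]
We claim that there is a continuous $\beta\colon Q_2\to G$, within $9\epsilon$ of $\beta_0$, such that
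\begin{equation}\label{eq:cocycle}
\beta(y_1,y_2)\beta(y_2,y_3)=\beta(y_1,y_3).
\end{equation}
If $G$ is finite, take $\beta=\beta_0$. If $G=\rr^m/\zz^m$, let $\omega(y_1,y_2,y_3)\in\rr^m$ be the lift of $\beta_0(y_1,y_3)-\beta_0(y_1,y_2)-\beta_0(y_2,y_3)$ of maximum norm at most $9\epsilon$. This function is continuous, and
\[
\omega(y_1,y_2,y)+\omega(y_2,y_3,y)-\omega(y_1,y_3,y)=\omega(y_1,y_2,y_3),
\]
since the two sides agree modulo $\zz^m$ and $36\epsilon<1$. Therefore
\[
\beta(y_1,y_2)=\beta_0(y_1,y_2)+\int\omega(y_1,y_2,y)\,d\mu_Y(y)
\]
satisfies \eqref{eq:cocycle}. It is continuous by Lemma \ref{lem:int}.

\emph{Step 2. A $G$-space over $P$.} On $Q_1\times G$, we put
\[
(b,[Y;y],g)\sim(b,[Y;y'],g\beta(y,y'))\qquad\text{for }(b,[Y;y,y'])\in Q_2.
\]
This is an equivalence relation, by \eqref{eq:cocycle} and the invariance of $\beta$ under isometries. It is closed, being a continuous image of $Q_2\times G$. Hence the quotient $Z$ is compact and metrizable. The group $G$ acts on $Z$ by left multiplication in the last entry. Its orbits are the fibers of the projection $\pi\colon Z\to P$, so $Z/G=\D^N$.

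\emph{Step 3. A $G$-map to $V$.} For $z\in Z$, let $W_z$ be the set of all vectors $g\theta(x)^{-1}v$, where $(b,[Y;y],g)$ represents $z$ and $(v;x)$ is a chart of $(b,[Y;y])$. These sets are the fibers of a compact subset of $Z\times V$. They satisfy $W_{gz}=gW_z$ and $\kappa(W_z)=\{\pi(z)\}$.

For a fixed representative, a change of chart moves the vector by at most $8\epsilon$, by Proposition \ref{prop:rigid}(1) and (3). For two representatives related by $(b,[Y;y,y'])\in Q_2$, take a chart $(v;x,x')$ of this point. Since $\beta(y,y')$ is within $12\epsilon$ of $\theta(x)^{-1}\theta(x')$, we have
\[
|g\theta(x)^{-1}v-g\beta(y,y')\theta(x')^{-1}v|\le84\epsilon.
\]
Thus $\diam W_z\le100\epsilon$. By Lemma \ref{lem:select}, there is a continuous $\xi_0\colon Z\to V$ such that $\xi_0(z)$ is within $101\epsilon$ of every point of $W_z$. The Haar average $\xi(z)=\int_Gg^{-1}\xi_0(gz)\,dg$ is a $G$-map with the same property. By the choice of $\epsilon$, we have $|\kappa(\xi(z))-\pi(z)|<1$.

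\emph{Step 4. A symmetric value.} By Proposition \ref{prop:fixed}, the class of some $(b,[Y;y],g)$ is fixed by $G$. By the definition of $\sim$, this means that the continuous map
\[
\rho\colon\isom(Y)\to G,\qquad\rho(\sigma)=\beta(y,\sigma y),
\]
is surjective. It is a homomorphism, because
\[
\rho(\sigma\tau)=\beta(y,\sigma y)\beta(\sigma y,\sigma\tau y)=\rho(\sigma)\rho(\tau).
\]

Finally, let $G=\tor^m$. Then $\varphi=\beta(y,\cdot)$ is a continuous map on all of $Y$, and $\varphi(\sigma y')=\rho(\sigma)\varphi(y')$. One-parameter subgroups lift along surjective homomorphisms of compact groups \cite[Chapter 4]{HM}. Multiplying lifts of the $m$ coordinate subgroups, we obtain a continuous $s\colon\rr^m\to\isom(Y)$ such that $s(0)$ is the identity and $\rho\circ s$ is the covering projection.

For each $y'\in Y$, the map $u\mapsto s(u)y'$ is injective on $[0,1/2]^m$, since its composition with $\varphi$ is. Thus $Y$ contains an $m$-cube. Moreover, $\varphi$ maps the connected set $s(\rr^m)y'$ onto $\tor^m$. By the uniform continuity of $\varphi$, the diameters of these sets have a positive lower bound. Hence there is $r_0>0$ such that every $r\in[0,r_0]$ occurs as a distance from every point of $Y$. So $Y$ is uniformly perfect.
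\end{proof}

\begin{cor}\label{cor:rough}
For every rough approximation $f$ and every $G$ as in Theorem \ref{thm:obst}, some value $Y$ of $f$ satisfies the conclusions of that theorem.
\end{cor}
\begin{proof}
Let $c$ and $C$ be the constants of $f$, and take $\Gamma$ for some $c'\in(c,1/4)$. Write $\lambda X$ for $X$ with its metric multiplied by $\lambda$. If $c+C/\lambda\le c'$, then Theorem \ref{thm:obst} applies to $F(b)=\lambda^{-1}f(\lambda\Gamma(b))$. Its conclusions are invariant under scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every compact abelian Lie group embeds in a torus of positive dimension. So Corollary \ref{cor:rough} shows that (1) implies (2). Every homotopy dense subset of $\M$ contains the image of a rough approximation, obtained by evaluating the homotopy at a sufficiently small continuous positive time. Thus (2) implies (3). If $G\notin\F$, then $G$ is not involved in any member of $\F$, and $\M\setminus\M(G)$ is homotopy dense by Theorem \ref{thm:deform}. Thus (3) implies (1).
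\end{proof}

\section{Topological distributions}\label{sec:dist}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The first statement follows from Corollary \ref{cor:rough} with $G=\tor^m$.

For $s\ge1$, let $Y_s$ consist of $\lfloor s\rfloor$ points at mutual distance $1/2$ and one extra point. The extra point has distance $(s-\lfloor s\rfloor)/2$ from the first point, with which it is identified when $s$ is an integer, and distance $1/2$ from the others. Then $s\mapsto Y_s$ is continuous.

On the set of spaces $X$ of positive diameter, the number of subsets of diameter at most $\frac12\diam X$ needed to cover $X$ is locally bounded. Let $s(X)$ be a continuous upper bound. Put $f(X)=(\diam X)Y_{s(X)}$, and let $f$ fix the one-point space. Then $f$ is continuous.

To estimate the error, assume $\diam X=1$. Cover $X$ by $\lfloor s(X)\rfloor$ non-empty sets of diameter at most $1/2$, allowing repetitions. Match the $i$-th set with the $i$-th point of $f(X)$, and the first set also with the extra point. For two pairs in this correspondence, either both distances lie in $[0,1/2]$, or the distance in $f(X)$ equals $1/2$. Hence the distortion is at most $1/2$.
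\end{proof}

\begin{rmk}
Theorem \ref{thm:obst} fails for every $c>1/4$ and every $G$ considered there. Indeed, by the preceding proof, a single space $Y_s$ with $s\ge3$ is within $1/4$ of all members of a given compact family of spaces of diameter $1$. A slight perturbation of its distances has trivial isometry group, and we may take $F$ to be constant with this value.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
By Corollary \ref{cor:rough} with $G=\tor^1$, every homotopy dense subset of $\M$ has a member that is uniformly perfect and contains an arc. Such a space is not finite, not a Cantor space, and not uniformly disconnected. This proves all the negative assertions.

If $v\ne1$ and $w\ne0$, then $\mathscr X(u,v,w)$ contains $\mathscr X(1,0,1)$ or $\mathscr X(0,0,1)$. Give the Hilbert cube $\mathbf Q$ a compatible metric of diameter $1$. For $t>0$, consider
\[
\Psi(\Phi(X,t))\times[0,t]\qquad\text{and}\qquad X\times t\mathbf Q
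\]
with the maximum metrics, where $\Phi$ is as in Proposition \ref{prop:model}. Both spaces depend continuously on $(X,t)$ and are within $2t$ of $X$. In both, every point lies in a continuum of diameter $t$. So they are uniformly perfect and not uniformly disconnected. The first lies in a finite-dimensional normed space, and hence is doubling. The second has infinite covering dimension, and hence is not. Therefore $\mathscr X(1,0,1)$ and $\mathscr X(0,0,1)$ are homotopy dense.
\end{proof}

\section{Table of symbols}\label{sec:table}

\noindent
\begin{tabularx}{\textwidth}{|l|X|}
\hline
Symbol & Description\\
\hline\hline
$\M_k$, $\gh_k$ & Compact metric spaces with $k$ marked points, and their distance.\\
\hline
$\M(G)$ & The spaces in whose isometry groups $G$ is involved.\\
\hline
$\F$ & The compact abelian Lie groups and the finite groups of prime power order.\\
\hline
$\mu_Y$ & The measure in Theorem \ref{thm:measure}.\\
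\hline
$P^{[k]}$ & A family over $P$ with $k$ marked points.\\
\hline
$E_G$ & The universal $G$-CW complex with stabilizers in $\F$.\\
\hline
$\B_n$, $\B_n'$ & The orbits of compact subsets of $c_0(\rr^n)$, and those with stabilizers in $\F$.\\
\hline
$V$, $\kappa$ & The representation in Subsection \ref{sub:fixed} and its orbit map.\\
\hline
$\Phi$, $\Psi$, $\Omega$ & The maps in Propositions \ref{prop:model} and \ref{prop:thick}.\\
\hline
$X_v$, $\theta$ & The spaces and the coordinate in Proposition \ref{prop:rigid}.\\
\hline
\end{tabularx}

\end{document}
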